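# Distinct Counting Below the Martingale Fishmonger Bound via Inverse Laplace Transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** A duplicate-insensitive sketch for counting the distinct elements of a stream is proposed whose memory–variance product is below 1.565. The best previous value, 1.6286, belongs to the Martingale Fishmonger sketch, which had been put forward as the likely optimum. The analysis writes the entropy of a hash cell as an expectation over an exponential waiting time, through an inverse Laplace transform. The tail of this transform shows that it is cheaper to certify a large region empty and then subdivide it than to monitor its parts from the start. The optimal product over all duplicate-insensitive sketches is shown to equal a variational constant that is at least π²/(12 ln 2) ≈ 1.1866. The exact value of this constant is left undetermined.

## I. Introduction

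This paper concerns the memory needed to estimate the number $n$ of distinct elements in a stream. We work in the random oracle model, where distinct elements receive independent uniform hash values in $[0,1]$. A *$B$-bit sketch* has at most $2^B$ states, an initial state, a measurable update rule
$$s\leftarrow f(s,x)$$
applied to each arriving hash value $x$, and an estimate $\hat n(s)$. It is *duplicate-insensitive* if a hash value that has already been processed never changes the state. The state may depend on the order of first arrivals, so the sketch need not be mergeable.

Let $B^*(\epsilon,N)$ be the least $B$ for which such a sketch satisfies
$$\mathbb E[(\hat n-n)^2]\le\epsilon^2n^2\qquad\text{for all }\epsilon^{-3}\le n\le N.\tag{1}$$
The quantity $\epsilon^2B$ is the *memory–variance product* (MVP). We study its limit as $\epsilon\to0$, with $N=N(\epsilon)$ satisfying
$$\ln(1/\epsilon)=o(\ln N),\qquad \ln N=o(\epsilon^{-2}).\tag{2}$$
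The first condition makes the sketch work over many scales. The second makes a few machine words negligible.

Pettie, Wang, and Yin [8] asked for the smallest MVP of a non-mergeable sketch. They showed that Martingale Fishmonger attains $\rho_0/(2\ln2)=1.6286\ldots$, where
$$\rho_0:=1+\sum_{j\ge1}\frac1j\ln\Bigl(1+\frac1j\Bigr)=2.25774\ldots$$
They proved this value optimal for sketches with a *linearizable* base, and presented that theorem as evidence of optimality in general. We show that the value is not optimal.

**Theorem I.1.** *Under (2), the limit $\mathsf{MVP}^*:=\lim_{\epsilon\to0}\epsilon^2B^*(\epsilon,N)$ exists and does not depend on the choice of $N(\epsilon)$. Moreover,*
$$\frac{\pi^2}{12\ln2}\le\mathsf{MVP}^*<1.565.$$

**Table I.** Limiting memory–variance products.

| Sketch or class | MVP |
|---|---|
| Martingale Curtain [8] | 2.31 |
| Fishmonger (mergeable) [7] | 1.98 |
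| Martingale Fishmonger [8] | 1.6286 |
| Proposed sketch | < 1.565 |
| Every duplicate-insensitive sketch (this paper) | > 1.186 |

### A. The estimator function of a cell

A *cell* is a subset of the hash space for which the sketch records whether any element has landed in it. If the number of arrivals in the cell is Poisson with mean $p$, this record has entropy
$$h(p):=pe^{-p}-(1-e^{-p})\ln(1-e^{-p}).$$

To evaluate integrals of $h$, we use the principle of Ryu, Ganguly, Kim, Noh, and Lee [1]. A normalized nearest neighbor volume $U$ is asymptotically exponential with rate equal to the local density $p$. A target $f(p)$ is therefore the mean of $\phi(U)$ for the *estimator function* $\phi=\mathcal L^{-1}\{f(p)/p\}$, and the analysis can be read off the tails of $\phi$.

The waiting time for the first arrival in a cell is also exponential, so we apply the principle to $f=h$. Since $p\int_j^{j+1}e^{-pu}du=(1-e^{-p})e^{-jp}$, expanding the logarithm gives
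$$h(p)=\int pe^{-pu}\,\phi(du),\qquad \phi(du)=\delta_1(du)+\frac{\mathbf 1\{u\ge1\}}{\lfloor u\rfloor}\,du.\tag{3}$$
Here the estimator function is a positive measure with a tail of order $1/u$.

A sketch keeps cells of all sizes, so its memory is an integral of cell entropies over logarithmic time. Suppose that a cell of unit mass is known to be empty up to time $b$. Its contribution is then
$$\Phi(b):=\int_0^\infty\frac{h(p)}{b+p}\,dp=\int\Bigl(\frac1u-b\,g(bu)\Bigr)\phi(du),\tag{4}$$
where $g(x):=\int_0^\infty e^{-y}(x+y)^{-1}dy=e^xE_1(x)$. The second equality follows from (3) and Tonelli's theorem. For $b=0$ we recover $\int u^{-1}\phi(du)=\rho_0$.

Now $g(x)\ge e^{-1}\ln(1/x)$, and $\phi(du)\ge du/u$ on $[1,1/b]$. Hence
$$\Phi(b)\le\rho_0-\frac b{2e}\ln^2\frac1b,\qquad 0<b<1.\tag{5}$$
A late start thus saves order $b\ln^2(1/b)$ per cell. We will see that remembering why the cell was empty costs only order $b\ln(1/b)$, provided that many cells share this information.

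### B. The proposed sketch

Cells are arranged in families of $r$. If an element lands in a family before a deadline, the whole family is marked occupied. After the deadline, an element marks only its own cell. Families have geometrically decreasing sizes, and their deadlines are inversely proportional to their sizes. The state is compressed to its entropy, and $n$ is estimated by the martingale estimator of Cohen [4] and Ting [5].

**Notation.** Entropies are in nats. We write $|F|$ for the Lebesgue measure of $F$, and set $\ell_r:=\sum_{j\le r}1/j$, $a\wedge b:=\min\{a,b\}$, and $a\vee b:=\max\{a,b\}$. Points of a Poisson process in time and hash space are called *darts*.

**Organization.** Section II reviews earlier work. Section III bounds the cost per state change of a finite building block. Section IV shows that this ratio determines the optimal MVP. Section V evaluates the constant, and Section VI lists what remains open.

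## II. Related work

The optimal order of the memory in $\epsilon$ is $\epsilon^{-2}$ [12], [13], so the issue is the leading constant. The classical mergeable sketches are the bitmap of Flajolet and Martin [2] and HyperLogLog [3]. Lang [6] found that the bitmap is the more efficient of the two after compression. Pettie and Wang [7] computed its MVP, 1.98016, and proved it optimal among linearizable sketches. These are mergeable sketches whose cells can be ordered so that the status of each depends only on its own arrivals and on the status of earlier cells. Jiang, Wang, and Yao [10] recently studied the same class under a fixed capacity.

For a single stream, Cohen [4] and Ting [5] lowered the variance by adding to the estimate, at every state change, the reciprocal of the probability of a change. Pettie, Wang, and Yin [8] proved this estimator optimal among unbiased ones for duplicate-insensitive sketches. The resulting value 1.63 has since served as the theoretical benchmark; see Ertl [9]. Their lower bound does not cover update rules that depend on the order of arrival. One such rule, the S-Bitmap of Chen et al. [11], was known, but its MVP grows with the range of $n$.

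Several of our tools come from this literature. The description of a state by its free region is due to Ting [5] and to Pettie and Wang [7]. Staggering the cell sizes and averaging over logarithmic time follow [7], [8].

Our entropy lower bound treats a sketch as an approximate membership filter. It refines the counting bound of Carter et al. [14], and, as in Lovett and Porat [15], the gain comes from the fact that the filter is built incrementally. That insertion-only filters can improve on stored fingerprints was shown, in a different regime, by Kuszmaul and Walzer [16].

## III. Modules

A *module* consists of:

- a finite state set $\mathcal S$ with an initial state;
- a measurable *free set* $F(s)\subseteq[0,1]$ for each state;
- a horizon $T<\infty$;
- a jointly measurable, time-dependent rule $f_\lambda(s,x)$, defined for $x\in F(s)$, such that
$$F(f_\lambda(s,x))\subseteq F(s)\setminus\{x\}.\tag{6}$$

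The module is driven by unit-intensity Poisson darts $(\lambda,x)\in(0,T]\times[0,1]$. A dart in the current free set is a *hit* and triggers the rule. Other darts are ignored.

Let $S_\lambda$ be the state at time $\lambda$, and let $a(\lambda):=\mathbb E|F(S_\lambda)|$. The *cost* and the *yield* are
$$C:=\int_0^TH(S_\lambda)\frac{d\lambda}\lambda,\qquad Y:=\int_0^Ta(\lambda)\,d\lambda.$$
The yield is the expected number of hits. Define
$$\rho^*:=\inf C/Y,$$
where the infimum is over modules with $Y>0$. In upper bounds on $\rho^*$ we may take $T=\infty$, by monotone convergence.

**Example III.1 (Single cell).** The free set is $[0,1]$ until the first hit and is empty afterwards. Then $C=\rho_0$ and $Y=1$. This is the module behind Martingale Fishmonger.

**Example III.2 (Family with a deadline).** Divide $[0,1]$ into $r$ equal cells. The state is the set of free cells, initially all of them. A hit at a time $\lambda\le t$ removes every cell. A later hit removes only the cell in which it lands.

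**Theorem III.1 (Cost of a family).** *The module in Example III.2, with $T=\infty$, has $Y=1+(r-1)e^{-t}$ and*
$$C\le\int_0^th(\lambda)\frac{d\lambda}\lambda+h(t)\ln\Bigl(1+\frac{r\ell_r}t\Bigr)+re^{-t}\,\Phi\Bigl(\frac tr\Bigr).\tag{7}$$

**Theorem III.2 (Cost of any module).** *Every module satisfies $C\ge(\pi^2/6)Y$.*

**Corollary III.3.** $\pi^2/6\le\rho^*<2.169$.

The upper bound in the corollary is (7) with $(t,r)=(3,60)$, which is evaluated in Section V.

**Remark III.1.** The strict inequality $\rho^*<\rho_0$ needs no numerical work. For $t=1$, (5) and (7) give
$$C-\rho_0Y\le\rho_0+h(1)\ln(1+r\ell_r)-\frac{\ln^2r}{2e^2},$$
which is negative for large $r$.

### A. Proof of Theorem III.1 (cost of a family)

Let $D$ be the indicator that no dart arrives by time $t$, so that $\Pr\{D=1\}=e^{-t}$. There is one hit if $D=0$, and there are $r$ hits if $D=1$. This gives the formula for $Y$.

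For $\lambda\le t$ we have $H(S_\lambda)=h(\lambda)$, which gives the first term of (7).

For $\lambda=t+rp$ with $p>0$, let $V$ be the set of cells that receive no dart during $(t,\lambda]$. It is independent of $D$. The state $S_\lambda$ equals $V$ if $D=1$ and is empty otherwise. Therefore
$$H(S_\lambda\mid D)=e^{-t}rh(p),\qquad I(S_\lambda;D)\le I(S_\lambda;D\mid V)=h(t)\Pr\{V\ne\emptyset\}.$$
Also $\Pr\{V\ne\emptyset\}=\Pr\{W>p\}$, where $W$ is the maximum of $r$ independent standard exponential variables and $\mathbb EW=\ell_r$.

Put $b=t/r$, so that $d\lambda/\lambda=dp/(b+p)$. Adding the two terms and integrating,
$$\int_t^\infty H(S_\lambda)\frac{d\lambda}\lambda\le re^{-t}\Phi(b)+h(t)\,\mathbb E\ln(1+W/b).$$
Jensen's inequality completes the proof. ∎

### B. Proof of Theorem III.2 (cost of any module)

Fix $K>1$ and let $\beta(z):=K\wedge(1-z)^{-1}$ on $[0,1]$. Fix $\lambda\le T$. For each state $s$, define the bounded predictable function
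$$w_s(\tau,x):=\begin{cases}0,&x\in F(S_{\tau-})\cap F(s),\\ \beta(\tau/\lambda),&x\in F(S_{\tau-})\setminus F(s),\\ 1,&\text{otherwise},\end{cases}$$
and let
$$L_s:=\exp\Bigl(-\int_0^\lambda\!\!\int_0^1(w_s-1)\,dx\,d\tau\Bigr)\prod_{\text{darts }(\tau,x),\ \tau\le\lambda}w_s(\tau,x).$$
This is the terminal value of the usual change-of-intensity martingale [17], so $\mathbb EL_s\le1$.

Write $P(s):=\Pr\{S_\lambda=s\}$. Then $\mathbb E[P(S_\lambda)L_{S_\lambda}]\le\sum_sP(s)\mathbb EL_s\le1$. Jensen's inequality gives
$$H(S_\lambda)\ge\mathbb E\ln L_{S_\lambda}.$$

By (6), $F(S_\lambda)$ is contained in every earlier free set and contains no earlier hit. Hence, with $\beta=\beta(\tau/\lambda)$,
$$\ln L_{S_\lambda}=\sum_{\text{hits}}\ln\beta-\int_0^\lambda\Bigl[(\beta-1)\bigl(|F(S_\tau)|-|F(S_\lambda)|\bigr)-|F(S_\lambda)|\Bigr]d\tau.$$
Hits occur at mean rate $a(\tau)$. With $\psi:=\ln\beta-\beta+1\le0$, we obtain
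$$H(S_\lambda)\ge\int_0^\lambda a(\tau)\psi(\tau/\lambda)\,d\tau+\lambda a(\lambda)\int_0^1\beta(z)\,dz.$$

Integrate against $d\lambda/\lambda$ over $(0,T]$. Since $\psi\le0$, we have $\int_\tau^T\psi(\tau/\lambda)\,d\lambda/\lambda\ge\int_0^1\psi(z)\,dz/z$, and the last integral is finite. Thus
$$C\ge Y\int_0^1\frac{\ln\beta(z)+1-(1-z)\beta(z)}z\,dz\ge Y\int_0^1\frac{\ln\beta(z)}z\,dz.$$
As $K\to\infty$, the last integral increases to $\int_0^1-z^{-1}\ln(1-z)\,dz=\pi^2/6$. ∎

## IV. Sketches

A module has access to a clock, which a sketch lacks, and it is charged for entropy rather than for a fixed number of bits. The next two theorems show that neither difference affects the limit.

**Theorem IV.1 (Achievability).** *Fix a module with $Y>0$. If $N\ge\epsilon^{-3}$ and $\ln N=o(\epsilon^{-2})$, there is a duplicate-insensitive sketch that satisfies (1) with*
$$\epsilon^2B\le\frac C{2Y\ln2}+o(1).$$
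*Its relative bias is $O(1/N)$.*

**Theorem IV.2 (Converse).** *Under (2), every duplicate-insensitive sketch that satisfies (1) has*
$$\epsilon^2B\ge\frac{\rho^*}{2\ln2}-o(1).$$

**Corollary IV.3.** $\mathsf{MVP}^*=\rho^*/(2\ln2)$.

Theorem I.1 follows from Corollaries III.3 and IV.3.

**Remark IV.1.** The memory bound in Theorem IV.1 holds for every sequence of hash values. The small bias comes from rounding and from halting on rare events. Theorem IV.2 assumes neither unbiasedness nor any particular estimator.

### A. Proof of Theorem IV.1 (achievability)

Fix $\delta\in(0,1/8)$, and put
$$m:=\Bigl\lceil\frac1{2(1-5\delta)Y\epsilon^2}\Bigr\rceil,\qquad J:=mY,\qquad i_0:=\lceil 2mT+J/\delta\rceil.$$
Constants below may depend on $\delta$ and on the module. We first define an ideal process with an exact clock, and then let the sketch simulate it.

**Step 1: The ideal process.** Partition $[0,1]$ into intervals of lengths $q_j=(1-e^{-1/m})e^{-j/m}$, $j\ge0$, and throw unit-intensity Poisson darts on $(0,\infty)\times[0,1]$. On interval $j$, run a rescaled copy of the module, whose own time is $\lambda q_j$ at time $\lambda$. The copies are independent.

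Call $(i-1,i]$ *slot* $i$, and call copy $j$ *active* in that slot if $iq_j\le T$. Let $\mathbf S_i$ list the states of the active copies at the start of the slot. Let $F_i$ be the union of their free sets, and let $A_i:=|F_i|$. The sets $F_i$ decrease with $i$.

Slot $i$ is *busy* if it contains a dart located in $F_i$. Put $X_i:=1/A_i$ for busy slots and $X_i:=0$ otherwise, and let $Z_i:=\sum_{i'<i}X_{i'}$. Let $\mathcal T_i$ be the set of values of $\mathbf S_i$ that have probability at least $e^{-m(C+2\delta)}$. There are at most $e^{m(C+2\delta)}$ such values.

We claim that, outside an event of probability $N^2e^{-\Omega(m)}$, the following hold for all $i\le N^2$:

- **(G1)** $\mathbf S_i\in\mathcal T_i$;
- **(G2)** $|iA_i-J|\le\delta J$ if $i\ge i_0$;
- **(G3)** $Z_i\ge(1-3\delta)i-i_0$.

For (G1), consider the Rényi entropy
$$R_\theta(t):=\theta^{-1}\ln\sum_s\Pr\{S_t=s\}^{1-\theta},\qquad 0<\theta\le1/2.$$
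It is continuous in $t$ and decreases to $H(S_t)$ as $\theta\downarrow0$. The module leaves its initial state by time $t$ with probability at most $t$, so $R_\theta(t)\le R_{1/2}(t)=O(\sqrt t)$. By dominated convergence we can fix $\theta$ with $\int_0^TR_\theta(t)\,dt/t<C+\delta$.

The times $(i-1)q_j$ lie on a grid of mesh $1/m$ in $\ln t$, and the Riemann sums converge uniformly in the offset of the grid. Thus, for large $m$ and every $i$,
$$\sum_{j\text{ active}}R_\theta((i-1)q_j)\le m(C+\delta).$$
If $P_i$ is the mass function of $\mathbf S_i$, independence gives $\mathbb E[P_i(\mathbf S_i)^{-\theta}]\le e^{\theta m(C+\delta)}$. By Markov's inequality, $\Pr\{\mathbf S_i\notin\mathcal T_i\}\le e^{-\theta\delta m}$.

For (G2), note that $iq_0\ge T$ when $i\ge i_0$, so the grid of active copies extends up to the horizon. A Riemann sum for $\int_0^Tta(t)\,dt/t$ gives $i\,\mathbb EA_i=(1+o(1))J$, uniformly in $i\ge i_0$. The variable $A_i$ is a sum of independent terms with ranges $[0,q_j]$, and $\sum_{j\text{ active}}q_j^2\le mT^2/i^2$. Hoeffding's inequality bounds the failure probability by $e^{-\Omega(m)}$.

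For (G3), the case $i\le i_0$ is trivial. Fix $i>i_0$ and put $v:=\delta J/i$. Suppose that $i_0\le i'<i$ and that $A:=A_{i'}$ satisfies (G2). Then $A\le2\delta$ and $1/A\le2i/J$. Given the past, $X_{i'}$ has mean $(1-e^{-A})/A\ge1-\delta$ and second moment at most $1/A$. Since $X_{i'}\ge0$,
$$\mathbb E[e^{-vX_{i'}}\mid\text{past}]\le\exp\bigl(-v(1-\delta)+v^2i/J\bigr)=e^{-v(1-2\delta)}.$$
Stop the resulting supermartingale at the first violation of (G2). By Markov's inequality, the probability that (G2) holds throughout and $Z_i<(1-2\delta)(i-i_0)-\delta i$ is at most $e^{-\delta^2J}$.

A union bound proves the claim. When (G2) and (G3) hold, monotonicity of $A_i$ gives, for all $i\le N^2$,
$$\frac1{A_i}\le\frac{i\vee i_0}{(1-\delta)J}\le\frac{Z_i+i_0}{(1-4\delta)J}.\tag{8}$$

From now on we condition on slot 1 being busy, an event whose probability is a positive constant. Let $\mathcal E$ be the event that one of (G1)–(G3) fails. Since $\ln N=o(m)$, its conditional probability is smaller than any fixed power of $1/N$.

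**Step 2: The sketch.** Split each hash value into two independent uniform coordinates $(x,\omega)$. The sketch stores the index $i$ of the next busy slot, the configuration $\mathbf S_i$, and the estimate. Initially $i=1$ and the estimate is zero.

An element with $x\notin F_i$ is ignored. If $x\in F_i$, the sketch does the following, drawing all randomness from $\omega$.

1. Add $1/A_i$, rounded to a multiple of $1/N$, to the estimate.
2. Draw a Poisson$(A_i)$ number of darts, conditioned to be positive. Locate one at $x$ and the others independently and uniformly in $F_i$. Give them independent uniform times in slot $i$, and apply them in time order.
3. Advance through the later slots $i'$, dropping inactive copies and declaring each slot busy with probability $1-e^{-A_{i'}}$. Stop at the first busy slot or at $N^2+1$, and make this the new $i$.
4. If $i>N^2$, or $A_i<N^{-2}$, or $\mathbf S_i\notin\mathcal T_i$, halt: keep only the estimate and ignore all later input.

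After an element has been processed, its location lies outside the free set, and free sets only shrink. The sketch is therefore duplicate-insensitive. Storing $\mathbf S_i$ by its rank in $\mathcal T_i$ gives
$$B\le m(C+2\delta)/\ln2+O(\ln N).\tag{9}$$

For a new element, conditionally on $x\in F_i$, the location $x$ is uniform on $F_i$ and $\omega$ is independent of it. On an infinite stream of distinct elements, the sketch thus generates the ideal process exactly, observed at its busy slots, until it halts. We couple the two in this way.

**Step 3: The error.** Let $Z^{(n)}$ be the unrounded estimate after $n$ distinct elements. It equals $Z_i$ for the current index $i$. Let $\sigma$ be the number of distinct elements read when the sketch halts.

Before halting, each new element adds $1/A_i$ with probability $A_i$. Hence $Z^{(n)}-n\wedge\sigma$ is a martingale whose increments have conditional variance at most $1/A_i\le N^2$. In particular, $\mathbb EZ^{(n)}\le n$. Using (8) outside $\mathcal E$, we get for $\epsilon^{-3}\le n\le N$
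$$\mathbb E(Z^{(n)}-n\wedge\sigma)^2\le\sum_{k<n}\Bigl(\frac{k+i_0}{(1-4\delta)J}+N^2\Pr(\mathcal E)\Bigr)\le\frac{(1+o(1))\,n^2}{2(1-4\delta)J}.$$

Outside $\mathcal E$, the sketch can halt only because $i>N^2$, and then $Z^{(\sigma)}\ge N^2/2$ by (G3). Markov's inequality gives
$$\Pr\{\sigma<n\}\le\Pr(\mathcal E)+2n/N^2=O(1/N).$$
Halting therefore adds $O(n/\sqrt N)=o(\epsilon n)$ to the root mean squared error and $O(n/N)$ to the bias. Rounding adds at most $n/N$ to each.

By the choice of $m$, (1) holds for small $\epsilon$. Since $\delta$ is arbitrary, (9) proves the theorem. ∎

### B. Proof of Theorem IV.2 (converse)

Write $\Lambda:=\ln N$.

**Step 1: The sketch as a module.** For a reachable state $s$, let $F(s):=\{x:f(s,x)\ne s\}$. If $y\notin F(s)$, then processing $y$ and then $x$ leads from $s$ to $f(s,x)$, where both $y$ and $x$ are duplicates. The value $x$ is a duplicate there in any case. Thus (6) holds, and the sketch with horizon $T=N/2$ is a module.

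We have $H(S_\lambda)\le B\ln2$ and also $H(S_\lambda)\le h(\lambda)+\lambda B\ln2$. Hence $C\le\rho_0+(\Lambda+1)B\ln2$. Since $C\ge\rho^*Y$, it suffices to prove
$$Y\ge(1-o(1))\frac\Lambda{2\epsilon^2}.\tag{10}$$

Clip the estimate to $[0,N]$, which preserves (1). Let $\mathcal R:=[2\epsilon^{-3},N/2]$. For $\lambda\in\mathcal R$, a Poisson$(\lambda)$ count has standard deviation $o(\epsilon\lambda)$. It falls outside $[\epsilon^{-3},N]$ with probability $e^{-\Omega(\epsilon^{-3})}$, which is negligible against any fixed power of $N$. So (1) implies
$$\int_{\mathcal R}\mathbb E(\hat n(S_\lambda)-\lambda)^2\,\frac{d\lambda}{\lambda^3}\le(1+o(1))\epsilon^2\Lambda.\tag{11}$$

**Step 2: Conditioning on the sequence of states.** Add independent dummy events at rate $1/(\epsilon^2N)$, which leave the state unchanged. Call both hits and dummy events *jumps*.

Condition on the entire sequence of states after successive jumps. The time $U_k$ of the $k$th jump is then a sum of independent exponential variables with means $\mu_1,\dots,\mu_k\in[1/2,\epsilon^2N]$. Put
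$$M_k:=\sum_{j\le k}\mu_j,\qquad x_k:=\frac{\mu_k}{M_k},\qquad y_k:=\frac1{M_k^2}\sum_{j\le k}\mu_j^2,\tag{12}$$
and
$$\mathcal K:=\{k:M_k\ge\epsilon^{-6},\ M_{k-1}<\epsilon^2N\}=\{k_0,\dots,k_1\}.$$
Then $M_{k_1}\le2\epsilon^2N$, $M_{k_1}\ge\epsilon^8N\,M_{k_0-1}$, and $\sum_{\mathcal K}x_k\le1+\Lambda$.

Under the conditioning, the estimate is a constant $z_k$ on $[U_{k-1},U_k)$. The probability that this interval contains $\lambda$ is $\mu_k$ times the density of $U_k$ at $\lambda$. The conditional version of the integral in (11) is therefore
$$\sum_k\mu_k\,\mathbb E\bigl[(z_k-U_k)^2U_k^{-3};\,U_k\in\mathcal R\bigr].$$

For $k\in\mathcal K$, Lemma A.1(a) and Markov's inequality give
$$\Pr\{U_k\notin\mathcal R\}\le2e\epsilon^3+2M_k/N.$$
It follows that $\sum_{\mathcal K}x_k\Pr\{U_k\notin\mathcal R\}=O(\epsilon^3\Lambda+\epsilon^2)=o(\epsilon^2\Lambda)$. Apply Lemma A.1(b) to each $k\in\mathcal K$ and remove the conditioning. By (11),
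$$\mathbb E\sum_{k\in\mathcal K}\frac{x_ky_k}{(1+c\sqrt{y_k})^3}\le(1+o(1))\epsilon^2\Lambda.\tag{13}$$

**Step 3: Counting the jumps.** Let $Q:=\sum_{\mathcal K}x_ky_k$ and $\mathcal G:=\{Q\le\epsilon\sqrt\Lambda\}$. Since $y_k\le1$, (13) gives $\mathbb EQ=O(\epsilon^2\Lambda)$. As $\epsilon^2\Lambda\to0$, we get $\Pr(\mathcal G)\to1$.

On $\mathcal G$, Lemma A.2 applies with $L=\ln(\epsilon^8N)=(1-o(1))\Lambda$. It gives $\max_{\mathcal K}y_k=o(1)$ and $2Qk_1\ge(1-o(1))\Lambda^2$. The first fact and (13) imply $\mathbb E[Q;\mathcal G]\le(1+o(1))\epsilon^2\Lambda$. By the Cauchy–Schwarz inequality,
$$(1-o(1))\Lambda\le\mathbb E\bigl[\sqrt{2Qk_1};\mathcal G\bigr]\le\sqrt{(2+o(1))\,\epsilon^2\Lambda\;\mathbb Ek_1}.$$
Thus $\mathbb Ek_1\ge(1-o(1))\Lambda/(2\epsilon^2)$.

Given the sequence of states, $U_{k_1}\le N/2$ with probability at least $1-4\epsilon^2$. The expected number of dummy events by time $N/2$ is $1/(2\epsilon^2)$. Hence
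$$Y\ge(1-4\epsilon^2)\,\mathbb Ek_1-\frac1{2\epsilon^2},$$
which proves (10). ∎

## V. Numerical results

We evaluate (7) at $t=3$ and $r=60$, so that $b=t/r=1/20$. All roundings below are in the safe direction, and no simulation is involved.

Since $g'(x)=g(x)-1/x$, the last integrand in (4) equals $-\frac d{du}g(bu)$. Integrating over each $[j,j+1)$ and summing by parts gives
$$\Phi(b)=1+(1-b)g(b)-\sum_{j\ge2}\frac{g(jb)}{j(j-1)}.\tag{14}$$
From the tables of the exponential integral [18], $g(0.05)<2.5945$, and the lower bounds in Table II hold.

**Table II.** Lower bounds on $g(x)=e^xE_1(x)$.

| $x$ | $g(x)$ | $x$ | $g(x)$ | $x$ | $g(x)$ |
|---|---|---|---|---|---|
| 0.10 | 2.0146 | 0.30 | 1.2225 | 0.50 | 0.9229 |
| 0.15 | 1.7014 | 0.35 | 1.1270 | 0.75 | 0.7205 |
| 0.20 | 1.4933 | 0.40 | 1.0478 | 1.50 | 0.4482 |
| 0.25 | 1.3408 | 0.45 | 0.9807 | 3.00 | 0.2620 |

The terms $2\le j\le10$ of the series in (14) sum to more than $1.5925$.

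For $k\in\{10,20,40\}$, the weights $1/(j(j-1))$ over $k<j\le2k$ sum to $1/(2k)$. The weighted mean of $j$ is $2k\sum_{i=k}^{2k-1}1/i<3k/2$. As $g$ is convex and decreasing, this block contributes at least $g(3kb/2)/(2k)$. The three blocks together contribute more than $0.0505$, and the remaining terms are positive. Hence
$$\Phi(1/20)<1+0.95\times2.5945-1.6430<1.822.$$

For the first term of (7), the inequality $h(\lambda)\ge(\lambda+1)e^{-\lambda}-e^{-2\lambda}$ gives
$$\int_0^3h(\lambda)\frac{d\lambda}\lambda\le\rho_0-e^{-3}-E_1(3)+E_1(6)<2.1954,$$
where we used $E_1(3)>0.01304$ and $E_1(6)<0.00037$. For the second term, $h(3)<0.1979$ and $\ln(1+20\ell_{60})<4.55$. Altogether,
$$C<2.1954+0.9005+5.4428=8.5387,\qquad Y=1+59e^{-3}>3.9374.$$
Thus $C/Y<2.169$ and $C/(2Y\ln2)<1.565$. This completes the proofs of Corollary III.3 and Theorem I.1. ∎

## VI. Concluding remarks

Martingale Fishmonger is not the most efficient duplicate-insensitive sketch. The order of arrival was already known to help the estimator, and it also helps the update rule. The reason is visible in the $1/u$ tail of the estimator function (3).

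We have not found the numerical value of $\mathsf{MVP}^*$. Corollary IV.3 reduces it to an optimization over finite modules, and we do not claim that either bound in Corollary III.3 is tight. The results concern the leading term of the memory and say nothing about update time. The lower bound also leaves out algorithms that change state on repeated elements.

## Appendix A. Technical lemmas

**Lemma A.1.** *Let $U$ be a finite sum of independent exponential variables, with mean $M$ and variance $V=yM^2$.*

*(a) For every $u>0$, $\Pr\{U\le u\}\le eu/M$.*

*(b) There is an absolute constant $c$ such that, for every compact interval $\mathcal R\subset(0,\infty)$ with $\Pr\{U\notin\mathcal R\}\le1/2$ and every real $z$,*
$$M\,\mathbb E\bigl[(z-U)^2U^{-3};U\in\mathcal R\bigr]\ge\frac y{(1+c\sqrt y)^3}-4\Pr\{U\notin\mathcal R\}.$$

*Proof.* Let $\mu_j$ be the means of the summands. Part (a) follows from
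$$\Pr\{U\le u\}\le e\,\mathbb Ee^{-U/u}=e\prod_j(1+\mu_j/u)^{-1}\le eu/M.$$

For (b), the minimizing $z$ is the mean of $U$ on $\mathcal R$ under the decreasing weight $U^{-3}$. It is therefore at most $\mathbb E[U\mid U\in\mathcal R]\le2M$, and we may assume $0\le z\le2M$. Put $W:=U\vee M$. Then $(z-U)^2W^{-3}\le4/M$, so the left-hand side in (b) is at least
$$M\,\mathbb E[(z-U)^2W^{-3}]-4\Pr\{U\notin\mathcal R\}.$$

Since $V=\mathbb E[(U-z)(U-M)]$, the Cauchy–Schwarz inequality gives
$$V^2\le\mathbb E[(z-U)^2W^{-3}]\;\mathbb E[(U-M)^2W^3].$$
For $p\ge2$, the $p$th cumulant of $U$ is $(p-1)!\sum_j\mu_j^p\le(p-1)!\,V^{p/2}$. Hence $\mathbb E(U-M)^6=O(V^3)$, and there is an absolute constant $c$ with $\mathbb E|U-M|^{2+i}\le c^iV^{1+i/2}$ for $0\le i\le3$. Using $W\le M+|U-M|$ and expanding,
$$\mathbb E[(U-M)^2W^3]\le V(M+c\sqrt V)^3.$$
Combining the last three displays proves (b). ∎

**Lemma A.2.** *For positive $\mu_1,\mu_2,\dots$, define $M_k,x_k,y_k$ by (12). Let $\mathcal K=\{k_0,\dots,k_1\}$ and $Q=\sum_{\mathcal K}x_ky_k$, and suppose that $M_{k_1}\ge e^LM_{k_0-1}$. Then, uniformly as $Q\to0$ and $L\to\infty$,*
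$$\max_{k\in\mathcal K}y_k=o(1),\qquad 2Qk_1\ge(1-o(1))L^2.$$

*Proof.* We have $0<x_k,y_k\le1$ and
$$y_k=(1-x_k)^2y_{k-1}+x_k^2.\tag{15}$$
Thus $x_k^3\le x_ky_k\le Q$ on $\mathcal K$, so $\max_{\mathcal K}x_k=o(1)$. In particular, $k_0>1$. Since $M_{k-1}/M_k=1-x_k$, it follows that $\sum_{\mathcal K}x_k\ge(1-o(1))L$.

Take the shortest final segment of $\mathcal K$ on which the $x_k$ sum to at least $\sqrt L$. Their sum there is at most $\sqrt L+1$, and the segment contains an index $k_2$ with $y_{k_2}\le Q/\sqrt L$.

By (15), $|y_k-y_{k-1}|\le2x_k$, and $y_{k-1}\le4y_k$ once $x_k\le1/2$. Hence $|y_k^2-y_{k-1}^2|\le10x_ky_k$. Summing from $k_2$ in either direction gives $\max_{\mathcal K}y_k^2\le y_{k_2}^2+10Q=o(1)$.

Finally, (15) gives $x_k^2\le y_k-y_{k-1}+2x_ky_k/(1-x_k)^2$. Therefore
$$\sum_{k=k_0}^{k_2}x_k^2\le y_{k_2}+(2+o(1))Q=(2+o(1))Q,\qquad\sum_{k=k_0}^{k_2}x_k\ge(1-o(1))L.$$
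These sums have at most $k_1$ terms, so the Cauchy–Schwarz inequality proves the second claim. ∎

## References

[1] J. J. Ryu, S. Ganguly, Y.-H. Kim, Y.-K. Noh, and D. D. Lee, "Nearest neighbor density functional estimation from inverse Laplace transform," *IEEE Trans. Inf. Theory*, 2022. arXiv:1805.08342.

[2] P. Flajolet and G. N. Martin, "Probabilistic counting algorithms for data base applications," *J. Comput. Syst. Sci.*, 1985.

[3] P. Flajolet, É. Fusy, O. Gandouet, and F. Meunier, "HyperLogLog: The analysis of a near-optimal cardinality estimation algorithm," in *Proc. AofA*, 2007.

[4] E. Cohen, "All-distances sketches, revisited: HIP estimators for massive graphs analysis," *IEEE Trans. Knowl. Data Eng.*, 2015.

[5] D. Ting, "Streamed approximate counting of distinct elements: Beating optimal batch methods," in *Proc. KDD*, 2014.

[6] K. J. Lang, "Back to the future: An even more nearly optimal cardinality estimation algorithm," arXiv:1708.06839, 2017.

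[7] S. Pettie and D. Wang, "Information theoretic limits of cardinality estimation: Fisher meets Shannon," in *Proc. STOC*, 2021. arXiv:2007.08051.

[8] S. Pettie, D. Wang, and L. Yin, "Non-mergeable sketching for cardinality estimation," in *Proc. ICALP*, 2021. arXiv:2008.08739.

[9] O. Ertl, "ExaLogLog: Space-efficient and practical approximate distinct counting up to the exa-scale," arXiv:2402.13726, 2024.

[10] B. Jiang, X. Wang, and T. Yao, "Fixed-capacity limits of linearizable mergeable cardinality sketches: Tight bounds and CapPCSA," arXiv:2611.40912, 2026.

[11] A. Chen, J. Cao, L. Shepp, and T. Nguyen, "Distinct counting with a self-learning bitmap," *J. Amer. Statist. Assoc.*, 2011.

[12] P. Indyk and D. P. Woodruff, "Tight lower bounds for the distinct elements problem," in *Proc. FOCS*, 2003.

[13] D. M. Kane, J. Nelson, and D. P. Woodruff, "An optimal algorithm for the distinct elements problem," in *Proc. PODS*, 2010.

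[14] L. Carter, R. Floyd, J. Gill, G. Markowsky, and M. Wegman, "Exact and approximate membership testers," in *Proc. STOC*, 1978.

[15] S. Lovett and E. Porat, "A lower bound for dynamic approximate membership data structures," in *Proc. FOCS*, 2010.

[16] W. Kuszmaul and S. Walzer, "Space lower bounds for dynamic filters and value-dynamic retrieval," in *Proc. STOC*, 2024.

[17] P. Brémaud, *Point Processes and Queues: Martingale Dynamics*. Springer, 1981, Chs. VI and VIII.

[18] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*. National Bureau of Standards, 1964, Ch. 5.
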